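\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{subsection}
\makeatletter
\@addtoreset{equation}{section}
\@addtoreset{theorem}{section}
\makeatother
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\Fil}{\mathcal F}
\newcommand{\bb}{\mathfrak b}
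\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{The homological Arnold conjecture for Hamiltonian homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the homological Arnold conjecture, in its integral form, for Hamiltonian homeomorphisms $\phi$ of every closed symplectic manifold. A fixed point counts as non-degenerate if, in some Darboux chart, either $\phi-\id$ is injective nearby or $\phi-\id$ has an injective derivative at that point. No other regularity is assumed. The $C^0$ counterexample of Buhovsky--Humili\`ere--Seyfaddini thus has no non-degenerate analogue.

We deduce two statements with no hypothesis on $\phi$. The bound always holds when fixed points are counted with an elementary multiplicity, and it holds without multiplicities for $\psi\circ\phi$ for a $C^\infty$ open and dense set of Hamiltonian diffeomorphisms $\psi$.

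MSC 2020 Primary: 53D40. Secondary: 37J11, 37C25
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In this paper, we count fixed points of \emph{Hamiltonian homeomorphisms} of a closed connected symplectic manifold $(M^{2n},\omega)$, meaning homeomorphisms which are uniform limits of Hamiltonian diffeomorphisms. The inequality we are after is:
\begin{equation}\label{arnold}
\#\Fix\phi\;\geq\;\bb(M):=\sum_{i\in\ZZ/2N}(b_i+2t_i).
\end{equation}
Here $N\geq0$ generates $c_1(\pi_2(M))$, and the grading of $H_\bullet(M;\ZZ)$ is reduced modulo $2N$. The number $b_i$ is the rank of the degree $i$ part, and $t_i$ is the least number of generators of its torsion subgroup. In particular, $\bb(M)\geq\dim H_\bullet(M;\FF)$ for every field $\FF$.

For non-degenerate Hamiltonian \emph{diffeomorphisms}, this is the homological Arnold conjecture. After work of Floer \cite{Fl}, Hofer--Salamon \cite{HS}, and Ono \cite{On}, the bound $\dim H_\bullet(M;\QQ)$ was obtained for all $M$ by Fukaya--Ono \cite{FO}, Liu--Tian \cite{LT}, Ruan \cite{Ru}, and Pardon \cite{Pa}. Abouzaid--Blumberg \cite{AB} treated finite fields, and the integral version is due to Bai--Xu \cite{BX1,BX2} and Rezchikov \cite{Re}. Recent examples show that $\bb(M)$ cannot be replaced by the stable Morse number \cite{OA}, and that the degenerate form of the conjecture fails for smooth maps \cite{Ji}.

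For homeomorphisms of surfaces, the degenerate form was proved by Matsumoto \cite{Ma}; see also Le Roux--Seyfaddini--Viterbo \cite{LSV}. In dimension at least four, Buhovsky--Humili\`ere--Seyfaddini \cite{BHS1} constructed on every $M$ a Hamiltonian homeomorphism with a single fixed point. Subsequent positive results, such as those of Buhovsky--Humili\`ere--Seyfaddini \cite{BHS2}, Kawamoto \cite{Ka}, and Asano--Ike \cite{AI}, are cup-length statements which count spectral invariants, on special classes of manifolds. We are not aware of an earlier result of the form \eqref{arnold} for non-degenerate homeomorphisms, even on the four-torus.

\subsection{Non-degenerate fixed points}

Write $B(R)\subseteq\CC^n$ for the closed ball of radius $R$ about the origin. A \emph{chart} at $x\in M$ is a topological embedding $\kappa:B(R)\to M$ with $\kappa(0)=x$ which is a uniform limit of smooth symplectic embeddings. Ordinary Darboux charts are examples.

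\begin{definition}[$C^0$ non-degeneracy]\label{nondeg}
A fixed point $x$ of a Hamiltonian homeomorphism $\phi$ is \emph{$C^0$ non-degenerate} iff there is a chart $\kappa$ at $x$ for which $f=\kappa^{-1}\phi\kappa$ satisfies at least one of the following:
\begin{enumerate}
\item The map $z\mapsto f(z)-z$ is injective near $0$.
\item The map $f$ is differentiable at $0$, and $1$ is not an eigenvalue of $df_0$.
\end{enumerate}
\end{definition}

Our main result (Theorem \ref{main}) is that \emph{the inequality \eqref{arnold} holds for every Hamiltonian homeomorphism with $C^0$ non-degenerate fixed points, on every closed symplectic manifold}. We prove it in the stronger form of Morse inequalities. For non-degenerate Hamiltonian diffeomorphisms, the statement specializes to the bounds of \cite{Pa,AB,BX1}. The Floer complex of Bai--Xu is an input to the proof.

\begin{remark}
Two natural weakenings of Definition \ref{nondeg} make the theorem false.

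It is not enough that every fixed point have index $\pm1$. The one-point blowup of $T^4$ has Euler characteristic $1$ and $\bb=17$, and by \cite{BHS1} it carries a Hamiltonian homeomorphism with one fixed point.

Nor is it enough that $|f(z)-z|\geq c|z|$ near $0$, although for smooth maps this is equivalent to non-degeneracy. The function $\sin\pi x\,\sin\pi y\,\sin\pi(x+y)$ on $T^2$ has two non-degenerate critical points and a monkey saddle at $0$. Multiply it by a positive radial function $w$ which is $1/|z|$ near $0$, is constant outside a small disk, and has $-1\leq|z|w'/w\leq0$. The result is $C^{1,1}$, has the same three critical points, and has gradient comparable to $|z|$ near $0$. Its short time flow satisfies the weaker condition and has $3<4$ fixed points.
\end{remark}

\begin{remark}
We do not know whether arbitrary topological charts may be allowed in Definition \ref{nondeg}. For example, we do not treat fixed points which are merely topologically conjugate to hyperbolic ones.
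\end{remark}

\subsection{Arbitrary fixed points}

\begin{definition}[Multiplicity]\label{mult}
For $x\in\Fix\phi$, let $m(x)=1$ if $x$ is $C^0$ non-degenerate. Otherwise, let $m(x)\leq\infty$ be the least $m$ such that, in some chart at $x$, the map $f-\id$ is at most $m$-to-one near $0$.
\end{definition}

We show (Theorem \ref{multthm}) that \emph{every} Hamiltonian homeomorphism satisfies:
\begin{equation}\label{arnoldmult}
\sum_{x\in\Fix\phi}m(x)\geq\bb(M).
\end{equation}
We also show (Theorem \ref{genericthm}) that for every Hamiltonian homeomorphism $\phi$, the composition $\psi\phi$ satisfies \eqref{arnold} for a $C^\infty$ open and dense set of $\psi\in\Ham(M,\omega)$. It is known that a $C^0$ generic Hamiltonian homeomorphism has infinitely many fixed points \cite{BHS2}. With smooth perturbations one cannot expect this, and for $\phi=\id$ our statement is equivalent to the smooth case of \eqref{arnold}.

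\subsection{How to read this paper}

In \S\ref{techintro}, we sketch the argument; nothing there is used later. In \S\ref{floersec}, we state what we use from Floer theory. In \S\ref{localsec}, we attach local complexes to an isolated fixed point of a homeomorphism. The main construction is in \S\ref{commsec}. In \S\ref{calcsec}, we calculate the local complexes and prove the main theorem, and in \S\ref{arbsec} we treat arbitrary fixed points. Appendix \ref{algsec} contains the algebra, and its first definition is used throughout.

\section{Technical introduction}\label{techintro}

Approximate $\phi$ by non-degenerate Hamiltonian diffeomorphisms $\phi_k$. Each fixed point of $\phi$ breaks up into a cluster of fixed points of $\phi_k$, and we have no control over their number, actions, or indices. We will show that the Floer differential cancels all but one generator in each cluster.

The first step is to confine trajectories of energy less than some $c>0$ to a neighborhood of the cluster, with $c$ independent of $k$. This is a crossing energy estimate in the spirit of Ginzburg--G\"urel \cite{GG}, except that only $C^0$ information is available. We obtain it by a special choice of time-dependent almost complex structure. Each cluster then has a local complex $C$, defined up to energy $c$.

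The second step is to calculate $C\otimes C^\vee$, the local complex of $f\times f^{-1}$. If $\sigma$ exchanges the factors of $\CC^n\times\CC^n$, then:
\begin{equation}\label{swap}
f\times f^{-1}=(\id\times f)^{-1}\circ\sigma\circ(\id\times f)\circ\sigma.
\end{equation}
The idea of using such a commutator to cut off $f\times f^{-1}$ comes from Buhovsky--Humili\`ere--Seyfaddini \cite{BHS2}. We replace the left-hand $\sigma$ by the time $\tau$ flow of a particular compactly supported Hamiltonian. For small $\tau$, the Floer complex of the resulting map has only short bars. Injectivity of $f-\id$ allows us to increase $\tau$ to $1$ without creating fixed points, and a concavity argument shows that the bars do not grow. Thus $C\otimes C^\vee$, and hence $C$, has just one generator which is not cancelled by a short bar.

This suffices over a field. To obtain \eqref{arnold}, we must also show that the degree of the surviving generator is independent of the field. The obstructions to correcting $C$ to an honest complex lie in $C\otimes C^\vee$, and the second step shows that they vanish. Universal coefficients then compare the fields.

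\section{Floer complexes}\label{floersec}

\begin{convention}
Almost complex structures are compatible with the symplectic form, and $J_0$ is the standard one. We write $\psi_H^\tau$ for the flow of $H$, with signs such that $\frac12|z|^2$ generates $z\mapsto e^{i\tau}z$. The Hofer length is $\|H\|=\int_0^1\osc H_\tau\,d\tau$, where $\osc=\max-\min$. Without the prefix $C^0$, ``non-degenerate'' has its usual smooth meaning. For a ring $R$, let $\Lambda_R$ be the ring of series $\sum a_jT^{e_j}$ with $a_j\in R$ and real $e_j\to\infty$, and let $\Lambda_R^0$ be the subring where all $e_j\geq0$. Division with remainder on leading coefficients shows that $\Lambda_\ZZ$ is a principal ideal domain.
\end{convention}

\subsection{Strips}

We use the fixed point formulation of Floer theory \cite{DS}. Let $\phi$ be a non-degenerate symplectomorphism of $W$, and let $(J_t)_{t\in\RR}$ satisfy $J_{t+1}=\phi^*J_t$. A \emph{strip} is a map $u:\RR^2\to W$ which converges to fixed points (its \emph{ends}) as $s\to\pm\infty$ and satisfies:
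\[
\partial_su+J_t(u)\partial_tu=0,\qquad u(s,t)=\phi(u(s,t+1)).
\]
Its energy is $E(u)=\int|\partial_su|^2=\int|\partial_tu|^2=\int u^*\omega$, where we integrate over $\RR\times[-\frac12,\frac12]$ and use the metrics $\omega(\cdot,J_t\cdot)$. We say $u$ \emph{lies in} $V$ iff it maps $\RR\times[-\frac12,\frac12]$ into $V$. A \emph{stable strip} may be broken and may carry sphere bubbles. If $\phi=\psi_H^1$ with $H$ one-periodic, then $u\mapsto\psi_H^t(u(s,t))$ identifies strips with Floer trajectories of $H$ for the one-periodic family $(\psi_H^t)_*J_t$.

Signs are given by coherent orientations \cite{FH1}. For strips lying in a Darboux ball, degrees and signs depend only on the data in that ball, up to an overall degree shift and changes of sign of the generators. They are compatible with products and duals in the usual way.

\subsection{Closed manifolds}

\begin{theorem}[Bai--Xu \cite{BX2}]\label{bx}
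Let $\phi=\psi_H^1$ be a non-degenerate Hamiltonian diffeomorphism of $M$, and let $J$ be any family as above. There is a $\ZZ/2N$-graded complex $(CF,D)$ over $\Lambda_\ZZ$, freely generated by the fixed points with contractible orbit, such that:
\begin{enumerate}
\item Its homology is isomorphic to $H_\bullet(M;\ZZ)\otimes\Lambda_\ZZ$.
\item The coefficient of $T^Ey$ in $Dx$ is a virtual count of the space of stable strips from $x$ to $y$ of index one and energy $E$. If this space is empty, or consists of regular unbroken strips without bubbles, it is the usual signed count.
\end{enumerate}
\end{theorem}

This is the complex of \cite[Theorem A]{BX2}, which allows one-periodic families $J$, with scalars extended to $\Lambda_\ZZ$. Statement (i) follows from \cite[Theorems E and F]{BX2}. (The PSS map is a quasi-isomorphism of degreewise free complexes over a principal ideal domain, so it survives extension of scalars.) Statement (ii) describes the construction: the counts come from small perturbations of Kuranishi sections, and these do not alter the count of transverse zeros without isotropy.

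\subsection{Euclidean space}\label{euclid}

Fix a unitary map $U$ of $\CC^m$ without eigenvalue $1$. Let $\G$ be the set of maps $\psi_H^1\circ U$ with $H$ compactly supported, equipped with the Hofer distance. We take $J_t=J_0$ outside a compact set. The maximum principle applies and there are no bubbles, so the following facts are classical; see \cite{FH2,U1,UZ}.

For non-degenerate $\Phi\in\G$ and regular $J$, there is a $\ZZ$-graded complex $CF(\Phi)$ freely generated over $\ZZ$ by $\Fix\Phi$. It is filtered by an action $\A$, and a strip from $x$ to $y$ has energy $\A(x)-\A(y)$. If $\Phi'=\psi_H^1\Phi$, there are continuation maps in both directions which raise action by at most $e$ and $e'$, where $e+e'=\|H\|$. Their compositions are homotopic to the identity through homotopies raising action by at most $\|H\|$. In particular, the homology is a single copy of $\ZZ$, which we place in degree zero.

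Over a field $\FF$, the bar lengths of $CF(\Phi)$ (Definition \ref{ccomplex}) are positive and independent of $J$. The largest one is the \emph{boundary depth} $\beta_\FF(\Phi)$, taken to be zero if there are no bars. Every boundary of action $\leq a$ bounds a chain of action $\leq a+\beta_\FF(\Phi)$, and:
\begin{equation}\label{lipschitz}
|\beta_\FF(\psi_H^1\Phi)-\beta_\FF(\Phi)|\leq\|H\|.
\end{equation}
We use \eqref{lipschitz} to extend $\beta_\FF$ to degenerate $\Phi$.

\section{Local complexes}\label{localsec}

\subsection{Local models}

Let $B=B(1)$.

\begin{definition}[Local model]
A \emph{local model} is a sequence of non-degenerate smooth symplectic embeddings $f_k:B\to\CC^n$ converging uniformly to a topological embedding $f$ whose only fixed point is $0$. It is \emph{simple} iff $f-\id$ is injective.
\end{definition}

We freely discard finitely many $k$, and we use three elementary facts. By degree theory, every compact subset of $f(B^\circ)$ lies in $f_k(B^\circ)$ for large $k$. By compactness, $|f_k(z_k)-f_k(w_k)|\to0$ implies $|z_k-w_k|\to0$, and $|f_k(z_k)-z_k|\to0$ implies $z_k\to0$.

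Fix a local model and $r\in(0,\frac16)$ with $f(B(6r))\subseteq B^\circ$ and $B(6r)\subseteq f(B^\circ)$. Strips for $f_k$ lying in $B(6r)$ make sense as soon as $J_t$ is given on $B(6r)$ for $|t|\leq\frac12$.

\begin{definition}[Adapted family]\label{adapted}
A smooth family $(J_t)_{|t|\leq1/2}$ on $B(6r)$ is \emph{adapted} to $f_k$ iff for some $\eta\in(0,\frac18)$:
\begin{enumerate}
\item $J_t=J_0$ for $t\leq-\eta$, and $J_t=f_k^*J_0$ for $t\geq\frac38$.
\item On the shell $2r\leq|z|\leq6r$, we have $J_t=J_0$ for $t\leq\frac14$.
\item On $B(r)$, we have $J_t=f_k^*J_0$ for $t\geq\eta$, and $\omega(v,J_tv)>\eta|v|^2$ for $|t|\leq\eta$ and $v\neq0$.
\item All strips lying in $B(5r)$ are regular.
\end{enumerate}
\end{definition}

Adapted families exist. Choose a path $(I_\theta)_{\theta\in[0,1]}$ from $J_0$ to $f_k^*J_0$, and then choose $\eta$ so small that $\omega(v,I_\theta v)>\eta|v|^2$. For a suitable cutoff function $\theta(t,z)$, the family $J_t(z)=I_{\theta(t,z)}(z)$ satisfies (i)--(iii). Every strip in (iv) passes through the region $\{|t|<\eta,\ |z|<r\}$ near its ends, so a small generic perturbation supported there achieves (iv) \cite{FHS}. We fix an adapted family for each $k$.

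\subsection{Confinement}

\begin{proposition}[Strips of small energy stay local]\label{confine}
There is $c>0$ such that the following hold for all large $k$.
\begin{enumerate}
\item Let $W$ be a symplectic $2n$-manifold containing $B$, and let $(\phi,J)$ on $W$ agree on $B(6r)$ with $f_k$ and its adapted family. Then every stable strip of energy $<c$ with an end in $B(6r)$ has no bubbles and lies in $B(4r)$. Likewise, every strip for $f_k$ of energy $<c$ lying in $B(6r)$ lies in $B(4r)$.
\item Let $(\Phi,J')$ on $\CC^{2n}$ agree on $B(6r)\times B(6r)$ with $f_k\times f_k^{-1}$ and $J_t\times J_{-t}$. Then every strip of energy $<c$ with an end in $B(6r)\times B(6r)$ lies in $B(4r)\times B(4r)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the monotonicity lemma: a nonconstant $J_0$-holomorphic curve through the center of a ball of radius $\rho$, with no boundary inside the ball, has area at least $\pi\rho^2$.

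We begin with unbroken strips in (i). It suffices to consider a sequence of such strips $u=u_k$ with $k\to\infty$ and $E=E(u)\to0$, and to show that they eventually lie in $B(4r)$.

\textbf{Step 1: a ladder near the origin.} For $j\in\ZZ$, choose $s_j\in[2j,2j+1]$ with $\int|\partial_tu(s_j,t)|^2dt\leq E$. Choose $t_\pm\in\pm[\frac18,\frac14]$ with $\int|\partial_su(s,t_\pm)|^2ds\leq8E$. Let:
\[
L_j=\bigl(\{s_j,s_{j+1}\}\times[-\tfrac12,\tfrac12]\bigr)\cup\bigl([s_j,s_{j+1}]\times\{t_-,t_+\}\bigr).
\]
Cutting the vertical sides at $t=\pm\eta$ divides the connected set $L_j$ into eight segments. On any subsegment which is mapped into $B(r)$, either $u$ or $f_k\circ u$ has Euclidean length at most $5\sqrt E$. This follows from Cauchy--Schwarz and Definition \ref{adapted}(i),(iii). On the segments $|t|\leq\eta$, the bound is $(2\eta)^{1/2}(E/\eta)^{1/2}$.

The images of these subsegments therefore have diameter $o(1)$, uniformly in $j$. Hence if $u(L_j)$ meets $B(r/2)$, then it stays in $B(r)$ and has diameter $o(1)$. Since $f_k(u(s_j,\frac12))=u(s_j,-\frac12)$, it then lies within $o(1)$ of the origin. In particular, $u(L_{j-1})$ and $u(L_{j+1})$ also meet $B(r/2)$. By induction starting from the given end, all $u(L_j)$ lie within $o(1)$ of the origin.

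\textbf{Step 2: filling in the ladder.} On the rectangle $[s_j,s_{j+1}]\times[t_-,t_+]$, the map $u$ is $J_0$-holomorphic wherever it is in the shell, and the boundary is mapped near $0$. If the image left $B(4r)$, monotonicity would give $E\geq\pi r^2$.

Next fix $r'\leq r/2$ with $V_k:=f_k^{-1}(B(2r'))\subseteq B(r)$ for all large $k$. On $V_k$ we have $J_t=f_k^*J_0$ for $t\in[\frac18,\frac78]$, by Definition \ref{adapted}(i),(iii) and the periodicity of $J$. The boundary of $[s_j,s_{j+1}]\times[t_+,t_-+1]$ is mapped within $o(1)$ of $0$. By monotonicity applied to $f_k\circ u$, this rectangle is eventually mapped into $f_k^{-1}(B(r'))$. The two kinds of rectangles cover a period, so $u$ lies in $B(4r)$.

\textbf{Step 3: breaking and bubbling.} The conclusion passes from one component of a broken strip to the next. Consider a nonconstant $J_t$-holomorphic sphere through a point $u(s,t)$. It cannot stay inside a ball, where $\omega$ is exact. For $t\in[-\frac12,t_+]$ it thus crosses the shell $4r\leq|z|\leq6r$ and has area at least $\pi r^2$. For $t\in[t_+,\frac12]$ it leaves $V_k$ and has area at least $\pi(r')^2$. Taking $c<\pi(r')^2$ completes the proof of (i).

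\textbf{Step 4: the product.} In (ii), write $u=(u_1,u_2)$. Step 1 applies with the length estimates made in each factor. The second kind of rectangle is treated as before, using $f_k\times\id$ in place of $f_k$, since $J'_t=f_k^*J_0\times J_0$ on a fixed neighborhood of the origin for $t\in[\frac18,\frac78]$.

Suppose a rectangle of the first kind leaves $B(4r)\times B(4r)$. It then contains a point $p$ with $\max(|u_1|,|u_2|)=4r$, say $|u_1(p)|=4r$. Let $\Sigma$ be the component of $p$ in the part of the rectangle where $|u_1-u_1(p)|\leq r/2$ and $|u_2|\leq5r$. If $|u_2|<5r$ on $\Sigma$, then monotonicity applies to $u_1|_\Sigma$. Otherwise $\Sigma$ has a point with $|u_2|=5r$, and $J'$ is standard on the ball of radius $r/2$ about its image. In both cases $E\geq\pi r^2/4$, which is eventually false.
\end{proof}

\begin{definition}[Local complex]\label{localcomplex}
Let $C_k$ be the free abelian group on $\Fix f_k$. Let $\partial$ be the signed count of strips of index one and energy $<c$ lying in $B(4r)$.
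\end{definition}

Since $B$ is contractible, $\Fix f_k$ carries a degree in $\ZZ$ and an action in $\RR$ whose differences are the index and the energy of strips. By Proposition \ref{confine}(i) and regularity, the usual compactness and gluing argument applies below energy $c$. Thus $C_k$ is a $c$-complex in the sense of Definition \ref{ccomplex}.

\section{A commutator with short bars}\label{commsec}

\begin{convention}
In this section, we fix a simple local model $f_k\to f$. We put $F_k=\id\times f_k$ and $F=\id\times f$ on $B\times B$. On $\CC^{2n}$, we use the unitary coordinates $\xi=(z_1+z_2)/\sqrt2$ and $\zeta=(z_1-z_2)/\sqrt2$, so the exchange of factors is $\sigma(\xi,\zeta)=(\xi,-\zeta)$. We write $\beta=\beta_\FF$ for an arbitrary field $\FF$.
\end{convention}

\subsection{Construction}

Let $\vartheta=\vartheta(|z|)$ be a smooth function on $\CC^{2n}$ which vanishes for $|z|\leq2$, takes values in $(0,1]$ for $|z|>2$, and equals $1$ near infinity. Define:
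\[
\Psi(\xi,\zeta)=(e^{i\vartheta}\xi,-e^{i\vartheta}\zeta).
\]
Then $\Psi=\sigma$ on $B\times B$, and $\Psi\in\G$ for $U(\xi,\zeta)=(e^i\xi,-e^i\zeta)$.

Fix $R>0$ with $\{|\xi|\leq2R,\ |\zeta|\leq R\}\subseteq F(B^\circ\times B^\circ)$. Fix a smooth cutoff $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,R]$ and to $0$ on $[2R,\infty)$. For $\rho\in(0,R]$, let $Q=\{|\xi|\leq2R,\ |\zeta|\leq\rho\}$. Given a smooth function $g$ on $[0,\infty)$ vanishing on $[\frac12\rho^2,\infty)$, put:
\[
K_g(\xi,\zeta)=\chi(|\xi|)\,g(\tfrac12|\zeta|^2).
\]
The flows of these Hamiltonians are supported in $Q$, preserve $|\xi|$ and $|\zeta|$, and commute with each other. Where $|\xi|<R$, the time one map fixes $\xi$ and rotates $\zeta$ by the angle $g'(\frac12|\zeta|^2)$. We call $g$ a \emph{profile} iff $0<g'<2\pi$ on $[0,\frac12\rho^2)$.

The next lemma is where injectivity of $f-\id$ enters.

\begin{lemma}[Location of fixed points]\label{nofixed}
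For sufficiently small $\rho$, the following holds for every profile $g$. Suppose $z,w\in B$, the point $y=(w,f(z))$ lies in $Q$, and $\psi_{K_g}^1(y)=(z,f(w))$. Then $|\xi(y)|<R$ and $|\zeta(y)|\in\{0,\rho\}$.
\end{lemma}

\begin{proof}
Since $|g|\leq\pi\rho^2$, the map $\psi^1_{K_g}$ moves points by at most $C\rho$, where $C$ depends only on $\chi$ and $R$. Thus $|w-z|\leq C\rho$. Also $|w-f(z)|\leq\sqrt2\rho$, so $|f(z)-z|\leq(C+2)\rho$. For small $\rho$, this forces $z$, $f(z)$, and $w$ to be so close to $0$ that $|\xi(y)|<R$.

The flow then preserves $\xi(y)$, which means $w+f(z)=z+f(w)$. Since $f-\id$ is injective, we get $z=w$. Hence $\zeta(y)$ is fixed by the rotation through $g'(\frac12|\zeta(y)|^2)$, and the claim follows.
\end{proof}

Fix such a $\rho$, and fix a profile $h$ with $h'\leq\pi$ and $h'=\pi$ near $0$. Let $K=K_h$ and $d=-h(0)>0$. For large $k$ we have $Q\subseteq F_k(B^\circ\times B^\circ)$, so $K\circ F_k$ extends by zero to a smooth function on $\CC^{2n}$. These functions converge uniformly to the continuous function $K\circ F$. We define:
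\[
\Phi_k^\tau=\psi^\tau_{K\circ F_k}\circ\Psi\in\G.
\]
Since $\psi_K^1=\sigma$ near the origin, the identity \eqref{swap} gives:
\begin{equation}\label{germ}
\Phi_k^1=f_k\times f_k^{-1}\quad\text{on a neighborhood of $0$ which is independent of $k$.}
\end{equation}

\subsection{Short times}

We have $\osc K=d$. The point of the next lemma is the strict inequality $\theta<d$.

\begin{lemma}[Initial growth of bars]\label{short}
There are $\theta\in(0,d)$ and $\tau_*>0$ such that $\beta(\Phi_k^\tau)\leq\theta\tau$ for all large $k$ and all $\tau\in(0,\tau_*]$.
\end{lemma}

\begin{proof}
Let $\Delta=\{\zeta=0\}$. The function $K\circ F$ takes values in $[-d,0]$, and on $\Delta$ it equals $-d$ only at the origin. Choose $a\in(0,1)$ so that $K\circ F\leq-d/2$ on $\Delta\cap\{|z|\leq a\}$. Choose $d'\in[3d/4,d)$ so that $K\circ F\geq-d'$ on $\Delta\cap\{|z|\geq a/2\}$. Choose $\alpha>0$ with $\theta:=d'+4\alpha<d$.

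Let $G_1=\gamma(\frac12|z|^2)$ be smooth and compactly supported, with $\gamma'\geq0$ everywhere and $\gamma'>0$ for $|z|\leq2$. We may arrange that:
\[
G_1\geq-d/2,\qquad G_1\leq-d/4\ \text{ for }|z|\leq a/2,\qquad G_1\geq-\alpha\ \text{ for }|z|\geq a.
\]
Then $-d'\leq K\circ F-G_1\leq\alpha$ on $\Delta$. Patch $G_1$, in a thin neighborhood of $\Delta$, to a smooth approximation of $K\circ F$ elsewhere. This gives a compactly supported smooth $G$ with $G=G_1$ near $\Delta$ and $-d'-\alpha\leq K\circ F-G\leq2\alpha$ everywhere. Hence $\osc(K\circ F_k-G)\leq\theta$ for large $k$.

The map $\Psi$ moves each point by at least $|\zeta|$. For small $\tau$, the fixed points of $\psi_G^\tau\Psi$ therefore lie near $\Delta$, where this map is:
\[
(\xi,\zeta)\mapsto(e^{i(\vartheta+\tau\gamma')}\xi,\,-e^{i(\vartheta+\tau\gamma')}\zeta).
\]
The angle $\vartheta+\tau\gamma'$ lies in $(0,\pi)$. So the origin is the only fixed point, it is non-degenerate, and $\beta(\psi_G^\tau\Psi)=0$. Now apply \eqref{lipschitz}.
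\end{proof}

\subsection{Long times}

\begin{lemma}[Short bars do not grow]\label{concave}
Let $\Phi\in\G$ be non-degenerate, let $H$ be autonomous and compactly supported, and let $e>0$. Let $Z$ be the closure of $\{H\notin\{0,-e\}\}$, and suppose that $\psi_H^\tau\Phi$ has no fixed point in $Z$ for any $\tau\in[0,\frac32]$. If $\beta(\psi_H^{\tau_0}\Phi)<e\tau_0$ for some $\tau_0\in(0,\frac12]$, then $\beta(\psi_H^1\Phi)=\beta(\psi_H^{\tau_0}\Phi)$.
\end{lemma}

\begin{proof}
The flow of $H$ is the identity outside $Z$. Hence the maps $\psi_H^\tau\Phi$ all have the same fixed points, with the same germs. The action of a fixed point $x$ is $\A_\tau(x)=\A_0(x)\pm\tau H(x)$, with a universal sign, and $H(x)\in\{0,-e\}$. The number of bars is constant, since the homology has rank one. Denote their lengths by $0<\ell_1(\tau)\leq\ell_2(\tau)\leq\cdots$.

Fix $\tau_1$, and choose almost complex structures depending smoothly on $\tau$ and regular at $\tau_1$. By compactness and the implicit function theorem, for $\tau$ near $\tau_1$ the strips of index at most one remain regular and their signed counts do not change. So near $\tau_1$, the complex is given by a fixed integer matrix, and only the actions vary.

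Each minor of the matrix $(\partial_{yx}T^{\A_\tau(x)-\A_\tau(y)})$ is then a constant times a single power of $T$, whose exponent is affine in $\tau$ with slope in $e\ZZ$. The sum $\ell_1+\cdots+\ell_j$ is the least exponent of a nonzero $j\times j$ minor. It follows that this sum is concave, and that each $\ell_j$ is continuous and piecewise affine with slopes in $e\ZZ$.

Let $P(\tau)=e\min(\tau,\frac32-\tau)$. We claim that $\ell_j$ is constant on each component $(\tau',\tau'')$ of $\{\ell_j<P\}$. By induction on $j$, the functions $\ell_1,\ldots,\ell_{j-1}$ are constant there, so $\ell_j$ is concave there. Since $\ell_j>0$ and $P$ vanishes at $0$ and $\frac32$, we have $\ell_j=P$ at both $\tau'$ and $\tau''$. The slope of $\ell_j$ just after $\tau'$ is thus less than $e$, hence at most $0$. Its slope just before $\tau''$ is greater than $-e$, hence at least $0$. Concavity proves the claim.

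Finally, $\ell_j(\tau_0)<e\tau_0$ for all $j$, and $P\geq e\tau_0$ on $[\tau_0,1]$. By the claim, every $\ell_j$ is constant on $[\tau_0,1]$.
\end{proof}

\begin{proposition}[The commutator has only short bars]\label{depth}
We have $\beta(\Phi_k^1)\to0$ as $k\to\infty$.
\end{proposition}

\begin{proof}
Fix any $\tau_0\in(0,\min(\tau_*,\frac12)]$. Choose $\alpha\in(0,\frac12)$ so small that:
\begin{equation}\label{alphachoice}
\theta\tau_0+(d+2)\alpha<(d-\alpha)\tau_0.
\end{equation}
Flatten $h$ at both ends to get a function $h_1$, vanishing on $[\frac12\rho^2,\infty)$, such that $0\leq h_1'\leq h'$, the support of $h_1'$ is compact in $(0,\frac12\rho^2)$, and $e:=-h_1(0)\geq d-\alpha$. Then $K_1:=K_{h_1}$ satisfies $\osc(K-K_1)\leq\alpha$. The closure $Z\subseteq Q$ of $\{K_1\notin\{0,-e\}\}$ is invariant under the flows of $K$ and $K_1$, and it is disjoint from the set where $|\xi|<R$ and $|\zeta|\in\{0,\rho\}$.

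We claim that for large $k$ and all $\tau\in[0,\frac32]$, the map:
\[
\psi^\tau_{K_1\circ F_k}\Phi_k^\alpha=\psi^1_{(\alpha K+\tau K_1)\circ F_k}\Psi
\]
has no fixed point in $F_k^{-1}(Z)$. If $(z,w)$ were one, then $y=(w,f_k(z))$ would lie in $Z$ and satisfy $\psi^1_{\alpha K+\tau K_1}(y)=(z,f_k(w))$. A limit of such solutions as $k\to\infty$ contradicts Lemma \ref{nofixed}, because $\alpha h+\tau h_1$ is a profile.

For each large $k$, choose a non-degenerate $C^\infty$ small perturbation $\Phi'$ of $\Phi_k^\alpha$, at Hofer distance less than $\alpha$, for which the claim remains true. Put $H=K_1\circ F_k$. For $\tau\leq1$, the Hofer distance from $\psi_H^\tau\Phi'$ to $\Phi_k^\tau$ is at most $\tau\alpha+\alpha+d\alpha\leq(d+2)\alpha$. Lemma \ref{short} and \eqref{alphachoice} now give $\beta(\psi_H^{\tau_0}\Phi')<e\tau_0$. By Lemma \ref{concave}, also $\beta(\psi_H^1\Phi')<e\tau_0$. Therefore:
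\[
\beta(\Phi_k^1)\leq e\tau_0+(d+2)\alpha\leq2d\tau_0
\]
for large $k$. Since $\tau_0$ may be taken arbitrarily small, the result follows.
\end{proof}

\subsection{Integer coefficients}\label{integersec}

By \eqref{germ}, we may choose the radius $r$ of \S\ref{localsec} so that $\Phi_k^1=f_k\times f_k^{-1}$ near $B(6r)\times B(6r)$. Perturb $\Phi_k^1$ away from this set, by less than $1/k$ in Hofer distance, to obtain a non-degenerate $\Phi_k\in\G$. Then $\beta_\FF(\Phi_k)\to0$ for every field. The sequence $\Phi_k$ is also Cauchy in the Hofer distance, since $K\circ F_k$ converges uniformly.

\begin{corollary}[Vanishing over $\ZZ_{(p)}$]\label{integral}
Let $p$ be prime and $\varepsilon>0$. For large $k$, the following map is zero for all $a\in\RR$ and all $j\neq0$:
\[
H_j(CF^{\leq a}(\Phi_k);\ZZ_{(p)})\to H_j(CF^{\leq a+\varepsilon}(\Phi_k);\ZZ_{(p)}).
\]
\end{corollary}

\begin{proof}
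Take $k$ so large that $\Phi_l$ is at Hofer distance less than $\varepsilon/2$ from $\Phi_k$ for all $l\geq k$. A cycle $z$ of degree $j\neq0$ in $CF(\Phi_l)$ is a boundary modulo $p$. So $z=\partial y+pz'$, where $z'$ is a cycle, and the actions of $y$ and $z'$ exceed that of $z$ by at most $\beta_{\FF_p}(\Phi_l)$.

Given $m$, choose $l\geq k$ with $m\beta_{\FF_p}(\Phi_l)\leq\varepsilon/2$. Continue a cycle from $\Phi_k$ to $\Phi_l$, apply the preceding observation $m$ times, and continue back. This shows that the image of our map consists of multiples of $p^m$. The target is a finitely generated $\ZZ_{(p)}$-module and $m$ is arbitrary, so the image is zero.
\end{proof}

\section{Calculation of the local complex and the Arnold conjecture}\label{calcsec}

\subsection{The local complex}

\begin{proposition}[One generator survives]\label{rankone}
Fix a simple local model and a prime $p$, and choose $r$ as in \S\ref{integersec}. For large $k$, the local complex $C_k$ has exactly one essential generator over $\QQ$ and exactly one over $\FF_p$ (in the sense of Lemma \ref{normalform}), and they have the same degree.
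\end{proposition}

\begin{proof}
Extend $J_t\times J_{-t}$ to a family on $\CC^{2n}$ for $\Phi_k$. The substitution $u(s,t)\mapsto u(-s,-t)$ identifies strips for $(f_k,J_t)$ with strips for $(f_k^{-1},J_{-t})$, exchanging their ends. By Proposition \ref{confine}(ii), every strip for $\Phi_k$ of energy $<c$ with an end in $B(6r)\times B(6r)$ is a pair of local strips. These are regular, so their counts persist when we perturb the family slightly to make it regular everywhere. Hence, up to terms lowering action by at least $c$, there is a direct sum decomposition:
\begin{equation}\label{splitting}
CF(\Phi_k)=(C_k\otimes C_k^\vee)\oplus C_k'.
\end{equation}
Here $C_k'$ is a $c$-complex, and the degree and action on $C_k\otimes C_k^\vee=\End(C_k)$ may be shifted by constants.

Let $\FF$ be $\QQ$ or $\FF_p$. For large $k$, we have $\beta_\FF(\Phi_k)<c/2$, so $CF(\Phi_k)$ has exactly one essential generator, in degree zero. By Lemma \ref{normalform} and \eqref{splitting}, the number $\mu$ of essential generators of $C_k$ satisfies $\mu^2\leq1$. The injective map $f-\id$ has degree $\pm1$ at $0$, so $f_k$ has an odd number of fixed points. Hence $\mu=1$. The essential generator of $\End(C_k)$ then has degree zero, so there is no degree shift in \eqref{splitting}.

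It remains to compare the degrees over the two fields. We work over $\ZZ_{(p)}$ and put $W_a=CF^{\leq a}(\Phi_k)/CF^{\leq a-c/2}(\Phi_k)$. Apply Corollary \ref{integral} with $\varepsilon=c/8$ to both ends of the exact sequence:
\[
H_{-2}(CF^{\leq a}(\Phi_k))\to H_{-2}(W_a)\to H_{-3}(CF^{\leq a-c/2}(\Phi_k)).
\]
We conclude that $H_{-2}(W_a)\to H_{-2}(W_{a+c/4})$ is zero for all $a$. On each $W_a$, the decomposition \eqref{splitting} is a direct sum of honest complexes. So $C_k$ satisfies the hypothesis of Lemma \ref{lifting}, and we obtain a square-zero differential $\partial'$ on $C_k\otimes\ZZ_{(p)}$ which agrees with $\partial$ below energy $c/2$.

Over either field, the Smith exponents $<c/2$ of $\partial'$ are those of $\partial$, and they pair off all generators but one. So the homology of $\partial'$ over $\FF$ is one-dimensional and lies in the degree of the essential generator. By universal coefficients, $\dim H_j(\partial';\QQ)\leq\dim H_j(\partial';\FF_p)$ for all $j$. The two degrees therefore agree.
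\end{proof}

\subsection{The Arnold conjecture}

\begin{theorem}[Arnold conjecture for Hamiltonian homeomorphisms]\label{main}
Let $\phi$ be a Hamiltonian homeomorphism of a closed symplectic manifold $M$, all of whose fixed points are $C^0$ non-degenerate. Then $H_\bullet(M;\ZZ)$, graded modulo $2N$, is the homology of a $\ZZ/2N$-graded complex of abelian groups freely generated by a subset of $\Fix\phi$. In particular, $\#\Fix\phi\geq\bb(M)$.
\end{theorem}

\begin{proof}
\textbf{Step 1: local models.} The fixed points are isolated, hence finite in number. Choose charts $\kappa_x$ as in Definition \ref{nondeg}, with disjoint images, and consider the rescaled maps $z\mapsto\lambda^{-1}\kappa_x^{-1}\phi\kappa_x(\lambda z)$ on $B$.

In case (i) of the definition, let $\lambda=\lambda_{x,k}$ be a small constant. In case (ii), let $\lambda_{x,k}\to0$, so that the rescaled maps converge uniformly to the derivative. This linear map is invertible, since it is a uniform limit of volume preserving embeddings of $B$. In both cases, we get in the limit an embedding $f_x$ fixing $0$ with $f_x-\id$ injective.

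For each $k$, approximate $\phi$ by a non-degenerate Hamiltonian diffeomorphism $\phi_k$, and approximate each $\kappa_x$ by a smooth symplectic embedding $\kappa_{x,k}$. If the approximations are close enough, then $\Fix\phi_k$ is contained in the disjoint balls $\kappa_{x,k}(\lambda_{x,k}B)$, and in the rescaled coordinates the maps $\phi_k$ form a simple local model $f_{x,k}\to f_x$. Let $C_{x,k}$ be its local complex, with constant $c_x$.

Fix $k$ so large that Proposition \ref{rankone} holds for every $x$ and every prime $p$ dividing twice the order of the torsion of $H_\bullet(M;\ZZ)$. Below, $\FF$ is $\QQ$ or one of these $\FF_p$.

\textbf{Step 2: the rank of the differential.} Choose an almost complex structure $I$ on $M$ which is standard on each of our balls. The adapted families extend to a family on $M$ equal to $I$ near $t=-\frac12$ and to $\phi_k^*I$ near $t=\frac12$. Let $(CF,D)$ be the complex given by Theorem \ref{bx}.

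The orbits of the fixed points in a single ball are freely homotopic. So the generators of $CF$ are those of $C_{x,k}$ for $x$ in some subset $S\subseteq\Fix\phi$. We shift the local gradings so that they reduce to the grading of $CF$. By Proposition \ref{confine}(i) and Theorem \ref{bx}(ii), the restriction of $D$ to the generators of $C_{x,k}$ agrees with the local differential modulo $T^{\lambda^2c_x}$, where $\lambda=\lambda_{x,k}$ and local energies are multiplied by $\lambda^2$.

Let $n_i$ be the number of $x\in S$ whose essential generator has degree $i\in\ZZ/2N$. Let $\nu_i$ be the total number of pairs from Lemma \ref{normalform} which go from degree $i$ to degree $i-1$. Each $C_{x,k}$ is finite and $\ZZ$-graded, so its number of pairs in each degree is determined by the degree of its essential generator. Hence $n_i$ and $\nu_i$ do not depend on $\FF$.

Let $r_i(\FF)$ be the rank over $\Lambda_\FF$ of $D:CF_i\to CF_{i-1}$. If $v\mapsto T^\ell w$ is one of the pairs, then $T^{-\ell}Dv$ is congruent to $w$ modulo the maximal ideal of $\Lambda_\FF^0$. The elements $w$ are part of a basis, so the elements $Dv$ are linearly independent. Thus:
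\begin{equation}\label{rankbound}
r_i(\FF)\geq\nu_i.
\end{equation}

\textbf{Step 3: counting.} The number of generators of $CF_i$ equals $n_i+\nu_i+\nu_{i+1}$, and it also equals $b_i+r_i(\QQ)+r_{i+1}(\QQ)$. Putting $e_i=r_{i+1}(\QQ)-\nu_{i+1}\geq0$, we obtain:
\[
n_i=b_i+e_i+e_{i-1}.
\]
Since $\Lambda_\ZZ$ is a principal ideal domain, the cokernel of $D:CF_{i+1}\to CF_i$ is the direct sum of $H_i(CF)$ and a free module. By Theorem \ref{bx}(i), the difference $r_{i+1}(\QQ)-r_{i+1}(\FF_p)$ is therefore the number of cyclic $p$-primary summands of the degree $i$ part of $H_\bullet(M;\ZZ)$. The maximum of this number over $p$ is $t_i$, so \eqref{rankbound} gives $e_i\geq t_i$.

For each $i$, take $b_i$ copies of $\ZZ$ in degree $i$, and $e_i$ complexes $\ZZ\to\ZZ$ in degrees $i+1$ and $i$. Let $t_i$ of these maps be the invariant factors of the degree $i$ torsion, and let the others be isomorphisms. The direct sum has $n_i$ generators in degree $i$ and has the required homology. Finally, $\#S=\sum n_i\geq\bb(M)$.
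\end{proof}

\section{Arbitrary Hamiltonian homeomorphisms}\label{arbsec}

\subsection{Counting with multiplicity}

The following fact belongs to classical dimension theory. We include a short proof.

\begin{lemma}[Existence of a point of nonzero degree]\label{degree}
Let $V\subseteq\RR^m$ be open and nonempty, and let $q:V\to\RR^m$ be continuous with finite fibers. Then $q$ has nonzero local degree at some point.
\end{lemma}

\begin{proof}
After shrinking $V$, we may assume that $V$ is connected and that $q:V\to W$ is proper, where $W$ is an open ball. Since the fibers are finite, $H_c^m(W;q_*\ZZ)=H_c^m(V;\ZZ)=\ZZ$.

For each open ball $W'\subseteq W$ and each open and closed subset $V'\subseteq q^{-1}(W')$, the indicator function of $V'$ defines a map $\ZZ_{W'}\to q_*\ZZ$ from the constant sheaf extended by zero. These maps are jointly surjective on stalks. The functor $H_c^m(W;-)$ is right exact and commutes with direct sums, so one of the induced maps $H_c^m(W')\to H_c^m(V)$ is nonzero. That map is the degree of $V'\to W'$, which is a sum of local degrees.
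\end{proof}

\begin{theorem}[Arnold conjecture with multiplicities]\label{multthm}
Every Hamiltonian homeomorphism $\phi$ of a closed symplectic manifold satisfies \eqref{arnoldmult}.
\end{theorem}

\begin{proof}
We may assume the sum is finite. Let $x$ be a fixed point which is not $C^0$ non-degenerate. Choose a chart, and a small closed ball $B'$ about $0$ on which $q=f-\id$ is at most $m(x)$-to-one and vanishes only at $0$. Let $W_0$ be a small open ball about $0$ disjoint from $q(\partial B')$.

A \emph{sheet} over an open ball $W\subseteq W_0$ is an open set $\Omega\subseteq B'$ such that $q:\Omega\to W$ is proper of nonzero degree. Sheets restrict to sheets over smaller balls. Choose $W$ and disjoint sheets $\Omega_1,\ldots,\Omega_\nu$ over it with $\nu$ as large as possible, so $0\leq\nu\leq m(x)$.

Let $v\in W$. Each $\Omega_i$ contains a preimage $z_i$ of $v$ with nonzero local degree. We claim that $v$ has no other preimage $z_0$ in $B'$. If it did, choose small disjoint neighborhoods of $z_0,\ldots,z_\nu$. The last $\nu$ of them contain sheets over a small ball $W'\ni v$. By Lemma \ref{degree}, the first contains a sheet over a ball inside $W'$. This contradicts the maximality of $\nu$. Thus each $v\in W$ has exactly $\nu$ preimages, and $q$ is injective on each $\Omega_i$.

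Pick $v\in W$, and cut off the translation by $-v$ to a Hamiltonian diffeomorphism which is compactly supported in the chart and unchanged near $f(B')$. Transported to $M$, it is a Hamiltonian homeomorphism, and we compose $\phi$ with it. If $W_0$ is small enough, the effect on the fixed points is to replace $x$ by the $\nu$ points of $q^{-1}(v)$, each of which satisfies Definition \ref{nondeg}(i). Do this for every such $x$, in disjoint charts, and apply Theorem \ref{main}.
\end{proof}

\subsection{Generic smooth perturbations}

We give $\Ham=\Ham(M,\omega)$ the $C^\infty$ topology. We use the following result of Usher \cite[Corollary 4.10]{U2}. If $L$ is a closed Lagrangian submanifold of a closed symplectic manifold and $O$ is an open set meeting $L$, then the Hamiltonian diffeomorphisms which move $\overline O$ off $L$ have Hofer norm bounded below by a positive constant.

\begin{lemma}[Fixed points can be made persistent]\label{robust}
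Let $\phi$ be a Hamiltonian homeomorphism, and let $V_1,\ldots,V_m$ be small disjoint closed Darboux balls centered at fixed points of $\phi$. Then every neighborhood of the identity in $\Ham$ contains a nonempty open set of $\psi$ for which $\psi\phi$ has a fixed point in each $V_i$.
\end{lemma}

\begin{proof}
Whether $\psi$ is an interior point of $\{\psi:\Fix(\psi\phi)\cap V_i\neq\varnothing\}$ depends only on the germ of $\psi^{-1}$ along $V_i$. Such germs, when close to the identity, can be combined by cutting off generating functions. So it suffices to treat one ball $V=B(R)$, lying well inside a Darboux chart.

Suppose the conclusion fails. Then the open set $\mathcal N$ of $\psi$ for which $\psi\phi$ has no fixed point in $V$ is dense in an open neighborhood $\U$ of the identity. Let $\rho=R/(4\sqrt{2n})$. Take $\psi_0\in\mathcal N$ close to the identity, and follow it by a small Hamiltonian diffeomorphism supported in $B(\rho)^\circ$ which returns $\psi_0(0)$ to $0$. This gives $\psi_1\in\U$ such that $g=\psi_1\phi$ fixes $0$ and has no fixed point in $V\setminus B(\rho)^\circ$.

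For small $v$, let $t_v\in\Ham$ be translation by $-v$, cut off near the boundary of the chart. Choose $\delta>0$ so small that $|g(z)-z|>2\delta$ on $V\setminus B(\rho)^\circ$ and $t_v\psi_1\in\U$ for $|v|\leq2\delta$. In $(M\times M,-\omega\oplus\omega)$, consider the compact set:
\[
Y=\{(z,z'):|z|\leq\rho,\ |z'-z|\leq\delta\}.
\]
Fix an open neighborhood $O$ of $(0,0)$ with $(\id\times g)(\overline O)\subseteq Y^\circ$.

Let $\eta>0$, and let $\Gamma$ be the finite set $\eta\ZZ^{2n}\cap B(2\delta)$. Since $\mathcal N$ is open and dense in $\U$, there is $\psi_2$ arbitrarily close to $\psi_1$ with $t_v\psi_2\in\mathcal N$ for all $v\in\Gamma$. Put $g'=\psi_2\phi$ and $q=g'-\id$. Then $q(V)$ misses $\Gamma$, we have $|q|>\delta$ on $V\setminus B(\rho)$, and $(\id\times g')(\overline O)\subseteq Y^\circ$.

Let $w:\RR\to\RR$ be a smoothed sawtooth function with $|w|\leq3\rho\eta$ and $|w'|\leq3\rho$, such that $|w'|=3\rho$ outside a very small neighborhood of $\eta\ZZ$. Put $h(v)=\sum_{j=1}^{2n}w(v_j)$. Since $q(V)$ is compact, we may arrange that $|\nabla h|\geq3\rho$ on $q(V)\cap B(\delta)$. Cut off the Hamiltonian $h(z'-z)$ near the boundary of the product chart. Its time one map $\Theta$ has Hofer norm at most $12n\rho\eta$, and on $Y$ it is given by:
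\[
(z,z')\mapsto(z+X,z'+X),\qquad X=i\nabla h(z'-z).
\]
Here $|X|\leq3\rho\sqrt{2n}$, so $z+X\in V$. If this image point were on the graph of $g'$, then $z'-z=q(z+X)$. This would give both $|X|\geq3\rho$ and $|z+X|\leq\rho$, which is impossible. So $\Theta(Y)$ misses the graph of $g'$.

Now take a Hamiltonian diffeomorphism $g''$ sufficiently $C^0$ close to $g'$. The conjugate $(\id\times g'')^{-1}\Theta(\id\times g'')$ moves $\overline O$ off the diagonal and has Hofer norm at most $12n\rho\eta$. Since $O$ does not depend on $\eta$, this contradicts Usher's theorem.
\end{proof}

\begin{theorem}[Generic Arnold conjecture]\label{genericthm}
Let $\phi$ be any Hamiltonian homeomorphism of a closed symplectic manifold $M$. Then $\#\Fix(\psi\phi)\geq\bb(M)$ for all $\psi$ in an open and dense subset of $\Ham(M,\omega)$.
\end{theorem}

\begin{proof}
Let $\U\subseteq\Ham$ be open and nonempty. If some $\psi\in\U$ satisfies the bound, then Lemma \ref{robust} applied to $\psi\phi$ gives a nonempty open subset of $\U$ on which it holds. It thus suffices to rule out the case that $m=\max_{\psi\in\U}\#\Fix(\psi\phi)$ is less than $\bb(M)$.

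In that case, Lemma \ref{robust} gives disjoint closed balls $V_1,\ldots,V_m$ and a nonempty open set $\U'\subseteq\U$ on which $\psi\phi$ has a fixed point in each $V_i$. By maximality, it has exactly one in each and no others. Fix $\psi\in\U'$. Its compositions with small local translations remain in $\U'$, so $\psi\phi-\id$ is injective in a Darboux chart near each fixed point. Theorem \ref{main} then gives $m\geq\bb(M)$, a contradiction.
\end{proof}

\appendix

\section{Homological algebra}\label{algsec}

\subsection{Truncated complexes}

\begin{definition}[$c$-complex]\label{ccomplex}
Let $C$ be a free abelian group with a finite basis, each element $x$ of which has a degree in $\ZZ$ and an action $\A(x)\in\RR$. Let $\Fil^a\subseteq\End(C)$ be spanned by the elementary maps $x\mapsto y$ with $\A(x)-\A(y)\geq a$. A \emph{$c$-complex} is such a $C$ with an endomorphism $\partial$ of degree $-1$ which strictly lowers action and satisfies $\partial^2\in\Fil^c$.

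For a field $\FF$, consider the matrix $D=(\partial_{yx}T^{\A(x)-\A(y)})$ over the valuation ring $\Lambda_\FF^0$. Its Smith normal form has nonzero entries $T^{\ell_1},T^{\ell_2},\ldots$ with $\ell_1\leq\ell_2\leq\cdots$. We call these numbers the \emph{Smith exponents}, or the \emph{bar lengths} if $\partial^2=0$.
\end{definition}

Direct sums, duals, and tensor products of $c$-complexes are $c$-complexes.

\begin{lemma}[Normal form]\label{normalform}
Let $C$ be a $c$-complex. Modulo $T^{c/2}$, the graded module $(C\otimes\Lambda_\FF^0,D)$ is a direct sum of pairs $v\mapsto T^\ell w$, one for each Smith exponent $\ell<c/2$, and of single generators with zero differential. We call the latter \emph{essential}. Their number in each degree depends only on $D$ modulo $T^{c/2}$. Their total number is additive under direct sums, multiplicative under tensor products, and unchanged by duality.
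\end{lemma}

\begin{proof}
Choose homogeneous bases $(v_j)$ and $(w_j)$ with $Dv_j=T^{\ell_j}w_j$, allowing $\ell_j=\infty$, where $\ell_j<c/2$ exactly for $j\leq\nu$. For $j\leq\nu$, the relation $D^2\equiv0$ modulo $T^c$ gives $Dw_j\equiv0$ modulo $T^{c-\ell_j}$, and hence modulo $T^{c/2}$.

Write $w_j=\sum_ia_{ji}v_i$. For $i,j\leq\nu$, it follows that $a_{ji}$ has valuation at least $c-\ell_j-\ell_i>0$. Thus $v_1,\ldots,v_\nu,w_1,\ldots,w_\nu$ are independent modulo the maximal ideal. Completing them to a basis with some of the $v_i$ for $i>\nu$ gives the decomposition.

The Smith exponents $<c/2$ in each degree depend only on $D$ modulo $T^{c/2}$, which gives the invariance. The dual of a pair is a pair, and the tensor product of a pair with a pair or with a single generator is a sum of pairs. This gives the last assertion.
\end{proof}

\subsection{Correcting the differential}

The following is a Newton iteration of the kind used in approximation theorems such as Elkik's \cite{El}. For a $c$-complex, the graded commutator $[\partial,-]$ makes each quotient $\Fil^a/\Fil^{a+c/2}$ into an honest complex.

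\begin{lemma}[Lifting to an honest complex]\label{lifting}
Let $C$ be a $c$-complex with scalars extended to $\ZZ_{(p)}$. Suppose that the following map vanishes for all $a$:
\[
H_{-2}(\Fil^a/\Fil^{a+c/2})\to H_{-2}(\Fil^{a-c/4}/\Fil^{a+c/4}).
\]
Then there is $\partial'$ of degree $-1$ with $(\partial')^2=0$ and $\partial'-\partial\in\Fil^{c/2}$.
\end{lemma}

\begin{proof}
Suppose $\partial'-\partial\in\Fil^{c/2}$ and $(\partial')^2\in\Fil^a$ with $a\geq c$; initially we take $\partial'=\partial$. The operators $[\partial',-]$ and $[\partial,-]$ agree on the quotients above, and $[\partial',(\partial')^2]=0$. By hypothesis, there is $y\in\Fil^{a-c/4}$ of degree $-1$ with $(\partial')^2-[\partial',y]\in\Fil^{a+c/4}$. Since $a\geq c$, we have $y\in\Fil^{c/2}$ and:
\[
(\partial'-y)^2=(\partial')^2-[\partial',y]+y^2\in\Fil^{a+c/4}.
\]
Replace $\partial'$ by $\partial'-y$ and repeat. The process terminates, since $\Fil^a=0$ for large $a$.
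\end{proof}

\end{document}
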